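\documentclass[12pt]{article}
\usepackage{amsthm,times,enumerate,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\Y{\mathcal Y}
\DeclareMathOperator{\Tr}{Tr}

\title{The Global Attractor Conjecture for quantum mass action kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mass action kinetics for species with internal quantum states. Concentrations are then positive matrices, and reactions are the jump operators of a Lindblad generator. Ordinary mass action kinetics is the commutative case. Call a system weakly reversible if its reaction operators generate an algebra that is closed under adjoints. We prove that every such system has bounded, persistent trajectories. If the Hamiltonian respects the collision invariants, the system is permanent, and if it is also complex balanced, every positive trajectory converges exponentially to the unique positive equilibrium of its class. Complex balance forces weak reversibility for generators of Davies type, but not in general. Indeed, we construct a detailed balanced system in which a species dies out, so the literal quantum form of Horn's Global Attractor Conjecture is false. We also prove global convergence in discrete time and for Bose and Fermi statistics.
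\end{abstract}

\section{Introduction}

The equations studied here describe reacting molecules that carry internal quantum states, such as spin. Let there be $d$ species, the $i$th having $m_i$ internal states, and put $m=m_1+\dots+m_d$. The concentration of the $i$th species is a positive $m_i\times m_i$ matrix, whose trace is its concentration in the usual sense. We write $\A$ for the real space of Hermitian block diagonal matrices with blocks of sizes $m_1,\dots,m_d$, and $\A_{>0}$ for the cone of its positive definite elements.

Complexes of at most $N$ molecules, where $N\ge1$, are vectors in the space $\F=\bigoplus_{n=0}^N(\C^m)^{\otimes n}$. For $x,a\in\A$, define operators on $\F$ by
\[
\Psi(x)=\bigoplus_{n=0}^N x^{\otimes n},\qquad
\hat a=\bigoplus_{n=0}^N\ \sum_{k=1}^n I^{\otimes(k-1)}\otimes a\otimes I^{\otimes(n-k)} .
\]
Thus $\Psi(x)$ replaces the vector of monomials, and $\hat a$ is the total amount of the observable $a$ in a complex. Note that $\log\Psi(x)=\widehat{\log x}$. A \emph{quantum reaction system} consists of finitely many \emph{reaction operators} $A_j$ on $\F$ and a Hamiltonian $H=H^*$ on $\F$. These determine the Lindblad generator (\cite{Lindblad76})
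\[
\L(X)=-i[H,X]+\sum_j\Big(A_jXA_j^*-\tfrac12A_j^*A_jX-\tfrac12XA_j^*A_j\Big)
\]
and the polynomial differential equation on $\A$
\begin{equation}\label{eq:main}
\dot x=f(x),\qquad\text{where}\quad \Tr(af(x))=\Tr\big(\hat a\,\L(\Psi(x))\big)\ \text{ for all } a\in\A .
\end{equation}
Every ordinary mass action system has this form with all $m_i=1$ (Example \ref{ex:classical}). Equations of this type that conserve the number of particles go back to Alicki and Messer (\cite{AM}), and include the quantum Kac--Boltzmann equation of Carlen, Carvalho, and Loss (\cite{CCL}).

The space of \emph{collision invariants} and the \emph{stoichiometric subspace} are
\[
\I=\{a\in\A:[\hat a,A_j]=0\text{ for all }j\},\qquad S=\I^\perp\subset\A ,
\]
where the inner product is $\Tr(ab)$. We will often assume that
\begin{equation}\label{eq:C}
[H,\hat a]=0\quad\text{for all }a\in\I . \tag{C}
\end{equation}
This holds, for example, if $H=0$. Some such condition is needed for convergence, since a Hamiltonian alone can rotate $x$ forever. Under \eqref{eq:C} we have $f(x)\in S$, and we call the sets $(x^0+S)\cap\A_{>0}$, $x^0\in\A_{>0}$, the \emph{positive compatibility classes}. The system is \emph{complex balanced} at $\bar x\in\A_{>0}$ if $\L(\Psi(\bar x))=0$. In that case
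\begin{equation}\label{eq:V}
V(x)=\Tr(x\log x-x\log\bar x-x+\bar x)
\end{equation}
is a Lyapunov function. Since $V$ stays finite as an eigenvalue of $x$ tends to zero, it does not by itself keep trajectories away from the boundary of $\A_{>0}$.

For ordinary mass action kinetics, \eqref{eq:V} is the function of Horn and Jackson (\cite{HJ}). The assertion that complex balance implies global convergence within each positive class is Horn's Global Attractor Conjecture (\cite{Horn}). Anderson (\cite{And08}) excluded the extreme points of a class as limit points, and further cases were settled in \cite{And11,CNP,GMS}, among other works. A proof of the general case is given in the manuscript of Craciun (\cite{Craciun}). Two recent preprints of OpenAI (\cite{OAI1,OAI2}) prove that all ordinary weakly reversible systems are bounded, persistent, and permanent, which also yields the conjecture.

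These results do not apply to \eqref{eq:main}. The cone $\A_{>0}$ has a continuum of faces, and the eigenvalues of $x$ satisfy no closed equation. They follow a mass action law whose rate constants depend on the moving eigenvectors and may pass through zero. The difficulty is real: in Theorem \ref{thm:counter} we give a system with two species that satisfies \eqref{eq:C}, is detailed balanced, has $V$ as a strict Lyapunov function, and yet has a positive trajectory converging to the boundary.

What that example lacks is an algebraic form of weak reversibility, namely that each $A_j^*$ be a polynomial in the reaction operators. Under this hypothesis we will prove boundedness, persistence, and permanence (Theorem \ref{thm:perm}) and the Global Attractor Conjecture (Theorem \ref{thm:gac}) for \eqref{eq:main}. There is no restriction on the numbers of species and internal states or on the order of the reactions. For the generators that arise from weak coupling to a heat bath, and for all unital ones, the hypothesis follows from complex balance (Corollary \ref{cor:davies}). We will also prove the conjecture in discrete time (Theorem \ref{thm:discrete}). That result appears to be new even in the commutative case, where it applies to the quadratic dynamical systems of \cite{RSW,CS}.

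The commutative, continuous time case of our theorems is contained in \cite{OAI1,OAI2}, and we borrow the architecture of those papers. They use a piecewise affine barrier whose slopes approximate the logarithms of the concentrations to a prescribed tolerance, a decomposition of the flux into cuts, and a descent through scales. Comparisons of monomials across cuts have earlier roots in \cite{And11,Craciun}. Our barrier is a variant of theirs with a shorter construction. Its slopes are ordered, so that it defines a convex function of a matrix, and it comes with a margin that is needed in discrete time. It can be applied to \eqref{eq:main} because, although individual rates degenerate, the ratio of the total rates in the two directions across a cut is bounded uniformly over all bases.

Section \ref{sec:prelim} introduces weak reversibility and derives the flux and entropy estimates. Section \ref{sec:main} constructs the barrier and proves the stability theorems. Section \ref{sec:examples} contains applications and the counterexample, and Section \ref{sec:more} treats Bose and Fermi statistics.

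\section{Preliminary results}\label{sec:prelim}

For operators, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. Projections are orthogonal, and $Q^\perp=I-Q$.

\begin{definition}
A quantum reaction system is \emph{weakly reversible} if every $A_j^*$ belongs to the algebra $\mathcal B$ generated by the identity and the reaction operators.
\end{definition}

Products of reaction operators play the role of directed paths. The property is unaffected by changing $H$ or by multiplying the $A_j$ by positive rate constants.

\subsection{Fluxes across cuts}

\begin{lemma}\label{lem:kappa}
For a weakly reversible system there is a $\kappa\ge1$ such that, for every projection $Q$ and every operator $Z$ on $\F$,
\[
\sum_j|QA_jQ^\perp|^2\le\kappa\sum_j|Q^\perp A_jQ|^2,\qquad
\sum_j|[A_j,Z]|^2\le\kappa\sum_j|[A_j,Z^*]|^2 .
\]
\end{lemma}

\begin{proof}
Let $\nu(B)$ be either $|Q^\perp BQ|$ or $|[B,Z^*]|$. In both cases $\nu$ is a seminorm with $\nu(I)=0$ and
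\[
\nu(BB')\le\nu(B)\|B'\|+\|B\|\nu(B').
\]
Writing each $A_j^*$ as a fixed polynomial in the reaction operators, we obtain $\sum_j\nu(A_j^*)^2\le\kappa\sum_j\nu(A_j)^2$ with $\kappa$ independent of $Q$ and $Z$. Taking adjoints on the left gives the two claims.
\end{proof}

For $x\in\A$, let $\lambda=\lambda(x)$ be the vector of eigenvalues in nonincreasing order. Choose corresponding orthonormal eigenvectors $e_1,\dots,e_m$, each supported in one block. For $r\in\R^m$ put
\[
a_r=\sum_i r_ie_ie_i^*\in\A .
\]
For a word $w=(w_1,\dots,w_n)$ in the letters $1,\dots,m$, let $e_w=e_{w_1}\otimes\dots\otimes e_{w_n}$, and let $y(w)\in\Z^m_{\ge0}$ count the occurrences of each letter. The $e_w$ with $n\le N$ form an orthonormal basis of $\F$, and
\begin{equation}\label{eq:words}
\Psi(x)e_w=\lambda^{y(w)}e_w,\qquad \hat a_re_w=(r\cdot y(w))\,e_w ,
\end{equation}
where $\lambda^y=\prod_i\lambda_i^{y_i}$. Let $\Y=\{y\in\Z^m_{\ge0}:\sum_iy_i\le N\}$.

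\begin{definition}
Let $K\ge1$. A vector $r\in\R^m$ is \emph{$K$-consistent} with $\lambda\in\R^m_{>0}$ if $\lambda^y\ge K\lambda^{y'}$ whenever $y,y'\in\Y$ and $r\cdot y>r\cdot y'$.
\end{definition}

\begin{lemma}\label{lem:flux}
Let the system be weakly reversible, let $x\in\A_{>0}$, and let $r$ be $2\kappa$-consistent with $\lambda(x)$. Then $\Tr(a_rf(x))\le0$, and equality implies $a_r\in\I$.
\end{lemma}

\begin{proof}
Put $X=\Psi(x)$. Up to a multiple of the identity, $\hat a_r$ is a combination, with positive coefficients, of its spectral projections $Q\ne0,I$ for the half-lines $(s,\infty)$. By \eqref{eq:words} each such $Q$ commutes with $X$. Hence the Hamiltonian does not contribute to $\Tr(Q\L(X))$, and
\[
\Tr(Q\L(X))=\sum_j|QA_jQ^\perp X^{1/2}|^2-\sum_j|Q^\perp A_jQX^{1/2}|^2 .
\]
Let $b>0$ be the largest eigenvalue of $X$ on the range of $Q^\perp$. By consistency, $X\ge2\kappa b$ on the range of $Q$. Lemma \ref{lem:kappa} therefore gives
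\[
\Tr(Q\L(X))\le-\kappa b\sum_j|Q^\perp A_jQ|^2 .
\]
As $\Tr\L(X)=0$, the inequality follows. If equality holds, then $Q^\perp A_jQ=0$ for all $j$ and $Q$, and Lemma \ref{lem:kappa} gives $QA_jQ^\perp=0$ as well. So $\hat a_r$ commutes with every $A_j$.
\end{proof}

\subsection{Complex balance}

In this subsection the system is complex balanced at $\bar x$, and $\bar X=\Psi(\bar x)$. We call it \emph{covariant} if each $\bar XA_j\bar X^{-1}$ is a scalar multiple of $A_j$. This says that each reaction changes the energy $-\log\bar X$ by a definite amount, as in the weak coupling generators of Davies (\cite{Davies}). It is automatic if $\bar x=I$.

\begin{lemma}\label{lem:auto}
A covariant complex balanced system is weakly reversible.
\end{lemma}

\begin{proof}
We have $\bar X^{1/2}A_j\bar X^{-1/2}=t_jA_j$ for some $t_j>0$, because conjugation by $\bar X$ is a positive definite map for the Hilbert--Schmidt inner product. Thus $A_j^*A_j$ and $A_j\bar XA_j^*$ commute with $\bar X$, and complex balance reads
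\[
i[H,\bar X]=Y,\qquad Y=\sum_j\big(A_j\bar XA_j^*-\bar X^{1/2}A_j^*A_j\bar X^{1/2}\big).
\]
Since $Y$ is Hermitian and commutes with $\bar X$, we get $|Y|^2=i\Tr(Y[H,\bar X])=0$.

On the Hilbert space of operators on $\F$, define $T_jZ=A_j\bar X^{1/2}Z\bar X^{-1/2}$. Then $T_j^*Z=\bar X^{1/2}A_j^*Z\bar X^{-1/2}$, and $Y=0$ gives $\sum_jT_jT_j^*=\sum_jT_j^*T_j$. Multiply this by the projection $\Pi$ onto $\mathcal B$ and take the trace to obtain
\[
\sum_j|\Pi T_j\Pi^\perp|^2=\sum_j|\Pi^\perp T_j\Pi|^2 .
\]
The right side is zero because $T_j\mathcal B\subset\mathcal B$. Hence $T_j^*\mathcal B\subset\mathcal B$, and $A_j^*=t_jT_j^*I\in\mathcal B$.
\end{proof}

Let $\mu(x)=\log x-\log\bar x$ be the gradient of $V$, let $D(x)=-\Tr(\mu(x)f(x))$, and let $\pi$ be the projection of $\A$ onto $S$. The inequality $D\ge0$ is due to Spohn (\cite{Spohn}). We need a quantitative form, which we derive from an integral representation of Lesniewski and Ruskai (\cite{LR}).

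\begin{lemma}\label{lem:entropy}
On $\A_{>0}$ we have $D\ge0$, and $D(x)=0$ implies $\mu(x)\in\I$. If the system is weakly reversible, then on each compact subset of $\A_{>0}$ there is a constant $C$ with $|\pi\mu(x)|^2\le CD(x)$.
\end{lemma}

\begin{proof}
For $X>0$ on $\F$ and $s\ge0$, let $Z=Z_s$ be the solution of
\[
\bar XZ+sZX=X-\bar X .
\]
Then $(1+s)|Z_s|$ is bounded, locally uniformly in $X$. Expand in eigenbases of $\bar X$ on the left and of $X$ on the right, and use
\[
\int_0^\infty\frac{(\xi-\sigma)^2}{\sigma+s\xi}\,\frac{ds}{(1+s)^2}=\xi\log\frac\xi\sigma-\xi+\sigma .
\]
This gives
\[
\Tr(X\log X-X\log\bar X-X+\bar X)=\int_0^\infty\Tr\big((X-\bar X)Z_s\big)\frac{ds}{(1+s)^2}.
\]
Taking the gradient in $X$, we find
\begin{equation}\label{eq:log}
\log X-\log\bar X=\int_0^\infty W_s\,\frac{ds}{(1+s)^2},\qquad W_s=Z_s+Z_s^*-sZ_s^*Z_s .
\end{equation}

Let $\L^*$ be the dual of $\L$. Direct expansion gives Lindblad's identity
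\[
\Gamma(Z):=\L^*(Z^*Z)-\L^*(Z^*)Z-Z^*\L^*(Z)=\sum_j[A_j,Z]^*[A_j,Z].
\]
Using $\L(\bar X)=0$ in both of the following steps,
\begin{align*}
\Tr\big(\L(X)(Z+Z^*)\big)&=2\operatorname{Re}\Tr\big((\bar XZ+sZX)\L^*(Z^*)\big)\\
&=-\Tr(\bar X\Gamma(Z^*))+s\Tr(\L(X)Z^*Z)-s\Tr(X\Gamma(Z)).
\end{align*}
For $X=\Psi(x)$ the left side of \eqref{eq:log} is $\hat\mu$, where $\mu=\mu(x)$. Therefore
\[
D(x)=\int_0^\infty\Big(\Tr(\bar X\Gamma(Z_s^*))+s\Tr(X\Gamma(Z_s))\Big)\frac{ds}{(1+s)^2}\ \ge0 .
\]
If this vanishes, then all $Z_s$ and $Z_s^*$ commute with the $A_j$, and by \eqref{eq:log} so does $\hat\mu$.

Finally, $|[A_j,W_s]|\le(1+s\|Z_s\|)(|[A_j,Z_s]|+|[A_j,Z_s^*]|)$. For a weakly reversible system and $x$ in a compact set, Lemma \ref{lem:kappa} thus bounds $\sum_j|[A_j,W_s]|^2$ by a constant times $\Tr(\bar X\Gamma(Z_s^*))$. By \eqref{eq:log} and Jensen's inequality, $\sum_j|[A_j,\hat\mu]|^2$ is at most a constant times $D(x)$. The linear map $a\mapsto([A_j,\hat a])_j$ on $\A$ has kernel $\I$, and the last claim follows.
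\end{proof}

\section{Main results}\label{sec:main}

Let $P=\{p\in[-1,1]^m:p_1\ge\dots\ge p_m\}$. For a large parameter $R$ we write $e^{Rp}=(e^{Rp_1},\dots,e^{Rp_m})$.

\begin{definition}
A \emph{family} is a finite nonempty list of pairs $(r,c)$, where the \emph{slope} $r\in P$ is independent of $R$ and the \emph{offset} $c\in\R$ may depend on $R$. Its \emph{envelope} is $F_R(\lambda)=\max_{(r,c)}(r\cdot\lambda+c)$. A member is \emph{active} at $\lambda$ if it attains this maximum.
\end{definition}

The next result is our variant of \cite[Lemma 2.1]{OAI1}.

\begin{proposition}\label{prop:family}
For any function $E:P\to(0,\infty)$ there is a family with the following property. For all large $R$, all $\lambda=e^{Rp}$ with $p\in P$, all members $(r,c)$, and all $i$,
\begin{equation}\label{eq:margin}
|p_i-r_i|>E(r)\quad\Longrightarrow\quad F_R(\lambda)-(r\cdot\lambda+c)\ge e^{R(r_i-E(r))}.
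\end{equation}
In particular, every active member satisfies $|p-r|_\infty\le E(r)$.
\end{proposition}

\begin{proof}
We prove the following by downward induction on $k=m,\dots,0$. Let $\rho\in[-1,1]^k$ be nonincreasing and put $t=\rho_k$, with $t=1$ if $k=0$. Then there are a $\delta>0$ and a family such that, for large $R$:
\begin{enumerate}[(a)]
\item every slope $r$ begins with $\rho$ and has $E(r)\ge\delta$, every offset is at most $e^{R(t-\delta)}$, and $((\rho,t,\dots,t),0)$ is a member;
\item \eqref{eq:margin} holds for all $p\in P$ with $|p_l-\rho_l|\le\delta$ for $l\le k$.
\end{enumerate}
The case $k=0$ is the proposition. For $k=m$, take the single member $(\rho,0)$ and $\delta=E(\rho)$.

Let $k<m$. For each $s\in[-1,t]$, the induction hypothesis applied to $(\rho,s)$ gives a number $\delta(s)$ and a family $\mathcal G(s)$. There is a chain $-1=s_0<\dots<s_n=t$ with $s_j-s_{j-1}<\delta_{j-1}+\delta_j$, where $\delta_j=\delta(s_j)$. Indeed, the supremum of the points that can be reached from $-1$ by such a chain can itself be reached, and could be passed if it were less than $t$. For $1\le j\le n$, choose $b_j$ with
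\[
\max(s_{j-1},\,s_j-\delta_j)<b_j<\min(s_j,\,s_{j-1}+\delta_{j-1}).
\]
Put $c_n=0$ and $c_{j-1}=c_j+(s_j-s_{j-1})e^{Rb_j}$. The new family is the union of the $\mathcal G(s_j)$, with $c_j$ added to the offsets of the $j$th. All the numbers $b_j$ and $s_j-\delta_j$ are less than $t$, so (a) holds for a sufficiently small $\delta\le\min_j\delta_j$.

To prove (b), put $T=\lambda_{k+1}+\dots+\lambda_m$ and $q=p_{k+1}$, so that $e^{Rq}\le T\le me^{Rq}$. By (a) for the families $\mathcal G(s_j)$, each of the numbers
\[
\ell_j=\sum_{l\le k}\rho_l\lambda_l+s_jT+c_j
\]
is the value at $\lambda$ of a member of the new family. Moreover,
\[
\ell_j-\ell_{j-1}=(s_j-s_{j-1})(T-e^{Rb_j}).
\]
Let $(r,c)$ be a member of the new family that comes from $\mathcal G(s_j)$. Since $r_l\le s_j$ for $l>k$,
\begin{equation}\label{eq:upper}
r\cdot\lambda+c\le\ell_j+e^{R(s_j-\delta_j)}.
\end{equation}
If $|q-s_j|\le\delta_j$, then \eqref{eq:margin} follows from the induction hypothesis. If $q>s_j+\delta_j$, then $j<n$, because $q\le t+\delta$, and
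\[
\ell_{j+1}-\ell_j\ge(s_{j+1}-s_j)\big(e^{R(s_j+\delta_j)}-e^{Rb_{j+1}}\big).
\]
If $q<s_j-\delta_j$, then $j>0$, and
\[
\ell_{j-1}-\ell_j\ge(s_j-s_{j-1})\big(e^{Rb_j}-me^{R(s_j-\delta_j)}\big).
\]
For large $R$ both right sides exceed $2e^{R(s_j-\delta_j)}$. In these two cases, therefore, \eqref{eq:upper} gives $F_R(\lambda)-(r\cdot\lambda+c)\ge e^{R(s_j-\delta_j)}$. An index $i$ with $|p_i-r_i|>E(r)$ must exceed $k$, since $E(r)\ge\delta_j\ge\delta$. Hence $r_i-E(r)\le s_j-\delta_j$, which proves \eqref{eq:margin}.
\end{proof}

Let $g(r)$ be the least of $1$ and the positive values of $r\cdot(y-y')$ with $y,y'\in\Y$. From now on we use the family given by Proposition \ref{prop:family} for
\[
E(r)=\frac{g(r)}{4N}.
\]
For $x\in\A$ write $F_R(x)=F_R(\lambda(x))$, and let
\[
B_R=\{x\in\A:e^{-R}I\le x\le e^RI\}.
\]

\begin{lemma}\label{lem:barrier}
Let $K\ge1$. There are $\eta,R_0>0$, depending only on $m,N,K$, such that the following hold for $R\ge R_0$ after a common constant is subtracted from the offsets.
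\begin{enumerate}[(i)]
\item If $x\in B_R$, every slope active at $\lambda(x)$ is $K$-consistent with $\lambda(x)$.
\item $F_R\ge0$, and $\K_R=\{x\in B_R:F_R(x)=0\}$ satisfies $B_{\eta R}\subset\K_R\subset B_{R/2}$.
\item $F_R$ is convex on $\A$, so $\K_R$ is compact and convex. If $(r,c)$ is active at $\lambda(x)$ and $a_r$ is formed from an eigenbasis of $x$, then
\begin{equation}\label{eq:support}
F_R(z)\ge\Tr(a_rz)+c\quad\text{for all }z\in\A,\ \text{with equality at }z=x .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be half the minimum of $g$ over the finitely many slopes. Let $x\in B_R$, write $\lambda(x)=e^{Rp}$, and let $r$ be an active slope. If $r\cdot y>r\cdot y'$, then
\[
p\cdot(y-y')\ge g(r)-2NE(r)\ge\eta .
\]
This gives (i) once $e^{\eta R}\ge K$.

If $r_i\ne0$, then $|r_i|\ge g(r)$, and so $|p_i|\ge\frac34g(r)>\eta$. Thus only the slope $0$ is active on $B_{\eta R}$. Subtract from all offsets the largest offset belonging to the slope $0$. Then $(0,0)$ is a member, $F_R\ge0$, and $F_R=0$ on $B_{\eta R}$. On $\K_R$ this member is active, so $|p|_\infty\le E(0)\le\frac12$. This proves (ii).

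For (iii), write
\[
r\cdot\lambda(z)=r_m\Tr z+\sum_{k<m}(r_k-r_{k+1})\big(\lambda_1(z)+\dots+\lambda_k(z)\big).
\]
The coefficients $r_k-r_{k+1}$ are nonnegative. By Ky Fan's principle, $\lambda_1(z)+\dots+\lambda_k(z)$ is the maximum of $\Tr(Qz)$ over projections $Q$ of rank $k$. Both claims follow.
\end{proof}

\begin{theorem}\label{thm:perm}
Consider a weakly reversible quantum reaction system.
\begin{enumerate}[(i)]
\item Every solution of \eqref{eq:main} with $x(0)\in\A_{>0}$ exists and is positive definite for all $t\ge0$, and
\[
\sup_{t\ge0}\|\log x(t)\|\le C\big(1+\|\log x(0)\|\big).
\]
The constant $C$ depends only on $m$, $N$, and $\kappa$, and not on $H$.
\item If \eqref{eq:C} holds, each positive compatibility class contains a compact, convex, forward invariant set that every trajectory in the class enters in finite time. This set contains an equilibrium.
\end{enumerate}
\end{theorem}

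\begin{proof}
Apply Lemma \ref{lem:barrier} with $K=2\kappa$, and let $R\ge R_0$. Along a solution, $F_R(x(t))$ is locally Lipschitz. At any time at which it is differentiable, \eqref{eq:support} shows that
\begin{equation}\label{eq:deriv}
\frac d{dt}F_R(x(t))=\Tr\big(a_rf(x(t))\big)
\end{equation}
for each active slope $r$. By Lemma \ref{lem:flux}, $F_R(x(t))$ is nonincreasing as long as $x(t)\in B_R$. A solution that starts in $\K_R$ therefore stays in $\K_R\subset B_{R/2}$ as long as it is in $B_R$, and so it never leaves $\K_R$. Taking $R=\max(R_0,\|\log x(0)\|/\eta)$ proves (i).

For (ii), fix a point $x^0$ of the class and an $R_1\ge R_0$ with $x^0\in B_{\eta R_1}$. Given a trajectory in the class, let $\Omega$ be its $\omega$-limit set and put $R_*=\max_{z\in\Omega}\|\log z\|$. We claim that $R_*<R_1$.

If not, choose $R$ with $R_*<R<2R_*$. The trajectory eventually stays in $B_R$, so $F_R$ is constant on the invariant set $\Omega$. Let $z\in\Omega$ and let $(r,c)$ be active at $\lambda(z)$. Equation \eqref{eq:deriv} for the solution through $z$ gives $\Tr(a_rf(z))=0$, and so $a_r\in\I$ by Lemma \ref{lem:flux}. Since $z-x^0\in S$,
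\[
F_R(z)=\Tr(a_rz)+c=\Tr(a_rx^0)+c\le F_R(x^0)=0 .
\]
Hence $\Omega\subset\K_R\subset B_{R/2}$, which contradicts $R/2<R_*$.

Thus every trajectory in the class enters $B_{R_1}\subset\K_{R_1/\eta}$, and the required set is $\K_{R_1/\eta}\cap(x^0+S)$. By Brouwer's theorem, a nonempty compact convex forward invariant set contains an equilibrium.
\end{proof}

\begin{theorem}\label{thm:gac}
Consider a weakly reversible quantum reaction system that satisfies \eqref{eq:C} and is complex balanced at $\bar x$. Each positive compatibility class contains exactly one equilibrium $x_\infty$. It has the form $\exp(\log\bar x+a)$ with $a\in\I$, and it is globally asymptotically stable relative to its class. Moreover, there is a $\gamma>0$, depending only on the system and the class, such that every trajectory in the class satisfies $|x(t)-x_\infty|=O(e^{-\gamma t})$.
\end{theorem}

\begin{proof}
Let $\K$ be the set given by Theorem \ref{thm:perm}(ii), and let $x_\infty\in\K$ be an equilibrium. Then $D(x_\infty)=0$, so $\mu(x_\infty)\in\I$ by Lemma \ref{lem:entropy}. The Hessian of $V$ is positive definite. Hence $x_\infty$ is the strict minimum of the Lyapunov function $V$ on the class, and it is stable. Also, for some $c_1>0$ and all $x\in\K$,
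\[
c_1|x-x_\infty|^2\le V(x)-V(x_\infty)\le|\pi\mu(x)|\,|x-x_\infty| .
\]
Combining this with Lemma \ref{lem:entropy} gives
\[
V(x)-V(x_\infty)\le c_1^{-1}|\pi\mu(x)|^2\le c_1^{-1}CD(x),\qquad x\in\K .
\]
As $\frac d{dt}V(x(t))=-D(x(t))$, every trajectory converges to $x_\infty$ at the rate $\gamma=c_1/(2C)$ once it has entered $\K$. In particular the class contains no other equilibrium.
\end{proof}

\begin{corollary}\label{cor:davies}
The conclusions of Theorem \ref{thm:gac} hold for every covariant complex balanced system that satisfies \eqref{eq:C}.
\end{corollary}

\begin{proof}
Such a system is weakly reversible by Lemma \ref{lem:auto}.
\end{proof}

\subsection{Connection with discrete time collision models}

Let the $A_j$ act on $(\C^m)^{\otimes N}$ and satisfy $\sum_jA_j^*A_j=I$ there. Extend them by zero to $\F$, and take $H=0$. For $0<\theta<1$ put
\[
\Phi(X)=\theta X+(1-\theta)\sum_jA_jXA_j^* .
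\]
In each generation the molecules meet in groups of $N$, and each group undergoes the channel $\Phi$. A state $x\in\A_{>0}$ of trace one is then replaced by the state $x^+\in\A$ defined by
\begin{equation}\label{eq:discrete}
\Tr(ax^+)=\tfrac1N\Tr\big(\hat a\,\Phi(x^{\otimes N})\big),\qquad a\in\A .
\end{equation}
Note that $\Tr x^+=1$, that $x^+\ge\theta x$, and that $x^+=x+(1-\theta)f(x)/N$. The step is not small, and it may raise an eigenvalue by an arbitrarily large factor. This is the reason for the margin in \eqref{eq:margin}.

\begin{theorem}\label{thm:discrete}
If the system is weakly reversible, each positive definite orbit of \eqref{eq:discrete} stays in a compact subset of $\A_{>0}$. If it is also complex balanced, the orbit converges to the equilibrium $x_\infty$ of its class.
\end{theorem}

\begin{proof}
For the first claim it suffices to show that, for all large $R$, $x\in\K_R$ implies $x^+\in\K_R$. Since $\theta x\le x^+\le I$ and $x\in B_{R/2}$, we have $x^+\in B_R$ for large $R$. Write $\lambda=\lambda(x)=e^{Rp}$ and $\lambda^+=\lambda(x^+)$. By the min-max principle, $\lambda_i\le\lambda_i^+/\theta$.

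For words of length $N$, let $e_w$ and $e_w^+$ be the product eigenvectors for $x$ and $x^+$. The numbers $k_{ww'}=(e^+_{w'})^*\Phi(e_we_w^*)e^+_{w'}$ form a stochastic matrix, and
\begin{equation}\label{eq:step}
N(\lambda^+-\lambda)=\sum_{w,w'}k_{ww'}\lambda^{y(w)}\big(y(w')-y(w)\big).
\end{equation}
For a set $U$ of words, let $Q$ and $Q_+$ be the projections onto the spans of the $e_w$ and of the $e_w^+$ with $w\in U$. Then
\begin{align*}
\sum_{w\notin U,\,w'\in U}k_{ww'}&=\theta|Q_+Q^\perp|^2+(1-\theta)\sum_j|Q_+A_jQ^\perp|^2,\\
\sum_{w\in U,\,w'\notin U}k_{ww'}&=\theta|Q_+^\perp Q|^2+(1-\theta)\sum_j|Q_+^\perp A_jQ|^2 .
\end{align*}
The two projections have equal rank, so $|Q_+Q^\perp|^2=|Q_+^\perp Q|^2=\frac12|Q_+-Q|^2$. Replacing $Q_+$ by $Q$ changes each norm involving $A_j$ by at most $|Q_+-Q|$. Lemma \ref{lem:kappa} thus gives a constant $\kappa'$, independent of $x$ and $U$, with
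\begin{equation}\label{eq:cut2}
\sum_{w\notin U,\,w'\in U}k_{ww'}\le\kappa'\sum_{w\in U,\,w'\notin U}k_{ww'} .
\end{equation}

Let $(r,c)$ be active at $\lambda^+$, and abbreviate $E=E(r)$ and $g=g(r)=4NE$. Put $\Delta=F_R(\lambda)-(r\cdot\lambda+c)\ge0$. Since $F_R(\lambda)=0$, equation \eqref{eq:step} gives
\[
F_R(\lambda^+)=r\cdot(\lambda^+-\lambda)-\Delta=\frac1N\int_{-N}^NJ(U_s)\,ds-\Delta ,
\]
where $U_s=\{w:r\cdot y(w)>s\}$ and
\[
J(U)=\sum_{w\notin U,\,w'\in U}k_{ww'}\lambda^{y(w)}-\sum_{w\in U,\,w'\notin U}k_{ww'}\lambda^{y(w)} .
\]
It remains to show that $J(U)\le\Delta/2$ for each $U=U_s$. Because $r$ is active at $\lambda^+$, every word satisfies
\begin{equation}\label{eq:mono}
\lambda^{y(w)}\le\theta^{-N}e^{R(r\cdot y(w)+NE)} .
\end{equation}

Suppose first that $p_i\ge r_i-E$ for each letter $i$ occurring in a word of $U$. Then each monomial $\lambda^{y(w)}$ with $w\in U$ is at least $\theta^Ne^{Rg/2}$ times each one with $w\notin U$. For large $R$, \eqref{eq:cut2} gives $J(U)\le0$.

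Otherwise some $w_0\in U$ contains a letter $i$ with $p_i<r_i-E$, and \eqref{eq:margin} gives $\Delta\ge e^{R(r_i-E)}$. All entries of $\lambda^+$ are at most $1$, so all entries of $r$ are at most $E$. For $w\notin U$ we therefore have
\[
r\cdot y(w)\le r\cdot y(w_0)-g\le r_i+(N-1)E-g .
\]
By \eqref{eq:mono}, $J(U)\le m^N\theta^{-N}e^{-Rg/2}\Delta$, which is at most $\Delta/2$ for large $R$. This proves the first claim.

Now assume complex balance. By homogeneity we may take $\Tr\bar x=1$, so that $V$ is the relative entropy. Let $x'=x+f(x)/N$, which is the block diagonal part of the average of the $N$ marginals of $\sum_jA_jx^{\otimes N}A_j^*$. Relative entropy is convex and does not increase under channels (\cite{Lindblad75}). By subadditivity of entropy, the entropy of a state relative to $\bar x^{\otimes N}$ is at least the sum of the entropies of its marginals relative to $\bar x$. These facts give $V(x')\le V(x)$. As $x^+=\theta x+(1-\theta)x'$, strict convexity gives $V(x^+)<V(x)$ unless $f(x)=0$. Every limit point of the orbit is therefore an equilibrium in the positive class, and equals $x_\infty$ by Theorem \ref{thm:gac}.
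\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:classical}
Let all $m_i=1$, and take an ordinary reaction network. Represent each complex $y$ by one standard product vector $v_y\in\F$ with letter counts $y$. Put $H=0$ and $A_{y\to y'}=k_{y\to y'}^{1/2}\,v_{y'}v_y^*$. Then \eqref{eq:main} becomes
\[
\dot x=\sum_{y\to y'}k_{y\to y'}\,x^y\,(y'-y).
\]
The algebra $\mathcal B$ is spanned by the identity and the $v_{y'}v_y^*$ for which there is a directed path from $y$ to $y'$. So weak reversibility has its usual meaning, as do $S$ and complex balance. Covariance is automatic.

In the same way, let a Markov kernel on pairs of types have positive diagonal entries and a stationary law $\bar x\otimes\bar x$ with $\bar x>0$. It defines a map \eqref{eq:discrete} with $N=2$, which is weakly reversible by Lemma \ref{lem:auto}. This covers the reversible quadratic systems with positive diagonal studied in \cite{RSW,CS}. For those, convergence to a stationary point of full support had been reduced to showing that no type dies out (\cite[Remark 2.12]{CS}). Theorem \ref{thm:discrete} proves this for every such kernel and every initial law of full support.
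\end{example}

\begin{example}
Let $d=1$, $H=0$, and let the $A_j$ be Kraus operators of an average $\Phi_0$ of unitary conjugations on $\C^m\otimes\C^m$. Assume that $\Phi_0$ is symmetric in the two factors. For $\Tr x=1$, equation \eqref{eq:main} is the quantum Kac--Boltzmann equation of \cite{CCL},
\[
\dot x=2\big(\Tr_2\Phi_0(x\otimes x)-x\big),
\]
where $\Tr_2$ is the partial trace over the second factor. It is complex balanced at $I$. By Corollary \ref{cor:davies}, every positive definite solution converges exponentially to the state of largest entropy in its class. No ergodicity assumption on the collisions is needed, and the collision invariants need not commute with one another.
\end{example}

Our last example shows that weak reversibility cannot be dropped from Theorem \ref{thm:gac}, even if complex balance is strengthened. A system is \emph{detailed balanced} at $\bar x$, in the Kubo--Martin--Schwinger sense (see \cite{FU,CKG}), if
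\[
\L(\bar X^{1/2}Z\bar X^{1/2})=\bar X^{1/2}\L^*(Z)\bar X^{1/2}\quad\text{for all }Z .
\]
Taking $Z=I$ gives complex balance. Put $Z^\sharp=\bar X^{1/2}Z^*\bar X^{-1/2}$ and $G=-iH-\frac12\sum_jA_j^*A_j$, so that $\L(X)=GX+XG^*+\sum_jA_jXA_j^*$. Substitution shows that detailed balance holds if $G^\sharp=G$ and $\sharp$ permutes the $A_j$.

\begin{theorem}\label{thm:counter}
There is a detailed balanced system with two species, each having two internal states, with the following properties.
\begin{enumerate}[(i)]
\item Condition \eqref{eq:C} holds. Each positive class has exactly one equilibrium, this equilibrium is locally asymptotically stable relative to the class, and $D>0$ elsewhere in the class.
\item Along some trajectory in $\A_{>0}$, the concentration of the first species tends to zero.
\end{enumerate}
\end{theorem}

The idea is that a coherence in the second species can cancel the coherent motion of the first. What remains is an irreversible decay, and its total cost in free energy is finite because the first species is disappearing.

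\begin{proof}
\emph{The system.} Write $x=(s,w)$, where $s$ and $w$ act on two copies $\mathcal H_s$ and $\mathcal H_w$ of $\C^2$. Let $N=7$ and $\bar x=(\sigma,\sigma)$, where
\[
\sigma=\begin{pmatrix}1/4&0\\0&4\end{pmatrix},\qquad
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad n=e+4e^* .
\]
Let $\psi\in\mathcal H_s^{\otimes2}$ be a real antisymmetric unit vector. Then $(s\otimes s)\psi=(\det s)\psi$, and both marginals of $\psi\psi^*$ equal $I/2$. On $\mathcal H_s\otimes\mathcal H_w$ put
\[
A=n\otimes I+17\,I\otimes n,\qquad H_0=60i\,(e\otimes e-e^*\otimes e^*),
\]
and let $\L_0$ be the generator with reaction operator $A$ and Hamiltonian $H_0$. Let $Q=\psi\psi^*\otimes I^{\otimes3}$ on $\mathcal H_s^{\otimes5}$.

Our system has the Hamiltonian $H_0\otimes Q$ and the reaction operator $A\otimes Q$, both extended by zero to $\F$. In addition, for each standard basis vector $v$ of $\mathcal H_s^{\otimes7}$, it has the reaction operators
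\[
A_v=\psi^{\otimes3}v^*,\qquad A_v^\sharp=(\sigma^{1/2})^{\otimes7}v\,(\psi^{\otimes3})^* .
\]
These turn seven molecules of the first species into three antisymmetric pairs, and back.

\emph{Proof of detailed balance and of (i).} On one factor we have $e^\sharp=4e^*$ and $(e^*)^\sharp=e/4$. Hence $A^\sharp=A$. The operator $-iH_0-\frac12A^*A$ is the sum of a real diagonal matrix and
\[
-8(e\otimes e+16\,e^*\otimes e^*)-\tfrac{289}2(e\otimes e^*+e^*\otimes e),
\]
so it is fixed by $\sharp$. The projection $Q$ commutes with $\sigma^{\otimes5}$. The remaining part of $G$ is Hermitian and commutes with $\bar X$. Thus the system is detailed balanced.

Let $a=(a_s,a_w)\in\I$. Commutation with the $A_v$ forces $\hat a$ to act as one and the same scalar on $\mathcal H_s^{\otimes7}$ and on $\psi^{\otimes3}$. So $a_s=tI$ with $7t=6t$, and $a_s=0$. Then $a_w$ commutes with $n$ and $n^*$, and is a scalar. Hence $\I$ is spanned by $(0,I)$, condition \eqref{eq:C} holds, and the classes are the level sets of $\Tr w$. The points $(\sigma,t\sigma)$, $t>0$, are equilibria, and Lemma \ref{lem:entropy} gives $D>0$ at all other points of $\A_{>0}$. This proves (i).

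\emph{The equations.} Put $\tau=\Tr s$ and $\epsilon=\Tr(Qs^{\otimes5})=\tau^3\det s$. Equation \eqref{eq:main} reads
\begin{align*}
\dot s&=\epsilon\,\Tr_2\L_0(s\otimes w)+\tau^6(3\tau I-7s)+(\det s)^3M,\\
\dot w&=\epsilon\,\Tr_1\L_0(s\otimes w),
\end{align*}
where $M$ is a constant real symmetric matrix. We work on the invariant set where $s$ and $w$ are real and $\Tr w=1$. There $\Tr(nw)=5w_{12}$, and
\[
\Tr_2\L_0(s\otimes w)=nsn^*-\tfrac12(n^*ns+sn^*n)+\big(\tfrac{255}2-60\big)w_{12}\,[e^*-e,s].
\]
In the orthonormal basis $(1,2)/\sqrt5$, $(2,-1)/\sqrt5$ of $\mathcal H_s$, write
\[
s=\begin{pmatrix}\alpha&\beta\\\beta&\gamma\end{pmatrix},\qquad
n=\begin{pmatrix}2&3\\0&-2\end{pmatrix},\qquad
e^*-e=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
With $\zeta=3+\frac{135}2w_{12}$ we obtain
\begin{align*}
\dot\tau&=-\tau^7+O((\det s)^3),\\
\dot\gamma&=\epsilon\,(-9\gamma-2\zeta\beta)+3\tau^7-7\tau^6\gamma+O((\det s)^3),\\
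\dot\beta&=\epsilon\,\big(-\zeta\alpha-\tfrac{25}2\beta+(\zeta-12)\gamma\big)-7\tau^6\beta+O((\det s)^3).
\end{align*}
Let $w_*$ have diagonal entries $\frac12$ and off-diagonal entries $-\frac2{45}$, so that $\zeta=0$ at $w_*$.

\emph{Proof of (ii).} Introduce variables by $\tau=u^2$, $\gamma=u^3q$, $\beta=u^3z$, and $\zeta=ub$. Consider the region
\[
0<u\le u_0,\qquad\tfrac12\le q\le1,\qquad|z|\le B,\qquad|b|\le B,\qquad\|w-w_*\|\le\tfrac14,
\]
where $B$ will be chosen first and $u_0$ is then taken small. In this region $w>0$ and $\det s=u^5q-u^6(q^2+z^2)\in(0,u^5]$. Hence $s>0$ and $0<\epsilon\le u^{11}$. It follows that
\[
\|\dot w\|+|\dot\zeta|\le C_0u^{13},
\]
with $C_0$ independent of $B$. Fix $B=2C_0+2$. Using $\epsilon=u^{11}(q+O(u))$, we have, uniformly in the region,
\begin{align*}
\dot u&=-\tfrac12u^{13}\big(1+O(u)\big),&
\dot q&=u^{11}\big(3-9q^2+O(u)\big),\\
\dot z&=-u^{11}\big(q(\tfrac{25}2z+b+12q)+O(u)\big),&
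\dot b&=u^{12}\big(\tfrac12b+u^{-13}\dot\zeta+O(u)\big).
\end{align*}
For small $u_0$, the vector field points strictly inward on the faces $q=\frac12$, $q=1$, and $z=\pm B$. It points strictly outward on the faces $b=\pm B$. Also $\dot u\le-u^{13}/3$, so $w$ moves a total distance of at most $3C_0u_0$ while the solution is in the region.

For $b_0\in[-B,B]$, start from $u=u_0$, $q=\frac34$, $z=0$, $b=b_0$, and $w_{11}=\frac12$. Then $\|w(0)-w_*\|=O(u_0)$, so the solution can leave the region only through $b=B$ or $b=-B$. The sets of $b_0$ that lead to these two exits are disjoint, and they contain $B$ and $-B$, respectively. They are relatively open because the exits are transversal. As in Wa\.zewski's method, connectedness of $[-B,B]$ gives a $b_0$ that belongs to neither. The corresponding solution stays in the region for all $t\ge0$. Thus it is positive definite, and $\Tr s=u^2\to0$.
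\end{proof}

\section{Non-mass action kinetics}\label{sec:more}

For bosons ($\varepsilon=1$) and fermions ($\varepsilon=-1$), collision rates also depend on the occupation of the outgoing states. Put $\tilde x=I+\varepsilon x$, $X=x\otimes x$, and $\tilde X=\tilde x\otimes\tilde x$. Given Hermitian operators $A_j$ on $\C^m\otimes\C^m$, define $\I$ and $S$ as before, and consider
\begin{equation}\label{eq:UU}
\Tr(a\dot x)=\sum_j\operatorname{Re}\Tr\big(\hat a\,(\tilde XA_jXA_j-XA_j\tilde XA_j)\big),\qquad a\in\A .
\end{equation}
This is a version, with finitely many modes and an arbitrary interaction, of the dissipative collision term in matrix valued Boltzmann equations such as that of \cite{FMS}. The entropy computation below is the usual one for such equations.

\begin{theorem}
Every solution of \eqref{eq:UU} with $x(0)>0$ and $\tilde x(0)>0$ converges exponentially to the unique point of $x(0)+S$ at which $x>0$, $\tilde x>0$, and $\log x-\log\tilde x\in\I$.
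\end{theorem}

\begin{proof}
If $a\in\I$, then $\Tr(\hat a\tilde XA_jXA_j)$ and $\Tr(\hat aXA_j\tilde XA_j)$ are complex conjugates. So $\dot x\in S$, and in particular $\Tr x$ is constant. Put $\tilde\lambda_i=1+\varepsilon\lambda_i$ and $k_{ww'}=\sum_j|e_{w'}^*A_je_w|^2$. The latter is symmetric in $w$ and $w'$. With $y=y(w)$ and $y'=y(w')$,
\begin{equation}\label{eq:UU2}
\Tr(a_r\dot x)=-\frac12\sum_{w,w'}k_{ww'}\big(\lambda^y\tilde\lambda^{y'}-\lambda^{y'}\tilde\lambda^y\big)\,r\cdot(y-y').
\end{equation}

For bosons, $1\le\tilde\lambda^y\le K:=(1+\Tr x(0))^2$. Hence \eqref{eq:UU2} is nonpositive for every $K$-consistent $r$, and we use the barrier $F_R(x)$ of Lemma \ref{lem:barrier} with $N=2$.

For fermions we use $F_R(x\oplus\tilde x)$, taking Lemma \ref{lem:barrier} in dimension $2m$ with $N=4$ and $K=1$. After reordering, an active slope is a vector $(r',r'')$ that is $1$-consistent with $(\lambda,\tilde\lambda)$. The derivative of the barrier is then \eqref{eq:UU2} with $r=r'-r''$. The inequality $r\cdot(y-y')>0$ means $(r',r'')\cdot(y,y')>(r',r'')\cdot(y',y)$, and so it implies $\lambda^y\tilde\lambda^{y'}\ge\lambda^{y'}\tilde\lambda^y$. Again \eqref{eq:UU2} is nonpositive.

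In both cases, the proof of Theorem \ref{thm:perm}(i) places $x(0)$ in a compact, convex, forward invariant subset $\K$ of $x(0)+S$ on which $x>0$ and $\tilde x>0$. This set contains an equilibrium. The function $\Tr(x\log x-\varepsilon\tilde x\log\tilde x)$ has positive definite Hessian and gradient $\mu=\log x-\log\tilde x$. Taking $r_i=\log(\lambda_i/\tilde\lambda_i)$ in \eqref{eq:UU2} gives constants $c_1,c_2>0$ such that, on $\K$,
\[
-\Tr(\mu\dot x)\ge c_1\sum_{w,w'}k_{ww'}\big(r\cdot(y-y')\big)^2=c_1\sum_j|[A_j,\hat\mu]|^2\ge c_2|\pi\mu|^2 .
\]
Exponential convergence follows as in the proof of Theorem \ref{thm:gac}. Uniqueness follows from strict convexity.
\end{proof}

\end{document}
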